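\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title{Classification of $(1,1)$ L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combining Nie's normal form with a count of lattice points under a line, we classify $(1,1)$ L-space knots in $S^3$, and in particular $1$-bridge braids, up to isotopy. This settles for the three-sphere a problem left open by Greene, Lewallen and Vafaee. Up to mirror image, the knots correspond to triangular partitions modulo two explicit moves, and the Alexander polynomial is a complete invariant.
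\end{abstract}

\maketitle

\section{Nie's normal form}

\subsection{$(1,1)$ knots}
All knots in this paper are unoriented knots in $S^3$. Put $\Sigma=\RR^2/\Z^2$ and write
\[
S^3=V_0\cup(\Sigma\times[0,1])\cup V_1,
\]
where the solid torus $V_0$ is fibered by discs bounded by the vertical circles $x=\mathrm{const}$ of $\Sigma\times\{0\}$, and $V_1$ is fibered by discs bounded by the horizontal circles $y=\mathrm{const}$ of $\Sigma\times\{1\}$. By a \emph{meridian disc} we always mean one of these fibers. The set of positive integers is denoted by $\NN$.

A knot $K$ is a \emph{$(1,1)$ knot} if a Heegaard torus cuts it into two boundary parallel arcs. Such a position is recorded by a diagram $(\Sigma,\alpha,\beta,z,w)$, where $z,w$ are the points of $K$ on the torus and the curves $\alpha,\beta$ bound compressing discs disjoint from $K$ on its two sides. We recall how to read the Alexander polynomial from the diagram, see \cite{OS04a}, \cite{GMM}. Orient $\alpha$ and $\beta$ and fix $p_*\in\alpha\cap\beta$. For $p\in\alpha\cap\beta$ take a contractible loop in $\Sigma$ which goes from $p_*$ to $p$ in $\alpha$ and returns in $\beta$, and lift it to $\RR^2$. Let $n_z(p)$ be the sum of its clockwise winding numbers around the lifts of $z$, and define $n_w(p)$ in the same way. Then, up to a factor $\pm t^k$,
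\begin{equation}\label{eq:fox}
\Delta_K(t)=\sum_{p\in\alpha\cap\beta}\sign(p)\,t^{n_z(p)-n_w(p)}.
\end{equation}
We normalize $\Delta_K$ by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$.

\subsection{L-space knots}
A knot is an \emph{L-space knot} if some nontrivial surgery on it, of either sign, is a Heegaard Floer L-space. By \cite{OS05} and \cite{OS04b}, the genus of an L-space knot is the degree of its Alexander polynomial, and only the unknot has L-space surgeries of both signs. In particular a nontrivial L-space knot is not isotopic to its mirror image.

Greene, Lewallen and Vafaee \cite{GLV} determined which $(1,1)$ diagrams represent L-space knots. Their class contains the torus knots and, more generally, all $1$-bridge braids. Starting from their criterion, Nie obtained the following description.

\begin{thm}[\cite{Nie}]\label{thm:nie}
A knot is a $(1,1)$ L-space knot if and only if it is isotopic to a union of three arcs: a geodesic segment on the flat Heegaard torus $\Sigma$, an arc properly embedded in a meridian disc of one solid torus, and an arc properly embedded in a meridian disc of the other.
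\end{thm}

An arc is allowed to degenerate to a point. The $1$-bridge braids are obtained when one of the last two arcs degenerates \cite{GLV}.

These results produce all $(1,1)$ L-space knots, each of them many times, and they leave open which of the resulting knots are isotopic. As far as we know this has not been decided even for $1$-bridge braids, since Gabai's classification \cite{Gab} concerns isotopy inside a solid torus. The answer is Theorem \ref{thm:main} below.

\section{The construction}

\subsection{From a path to a knot}
We draw knots by means of paths in the plane which avoid the lattice. A presentation of torus knots by segments on the punctured torus is used in \cite{Mel}, and for monotone paths the following definition gives the monotone knots of Galashin and Lam \cite{GL}.

\begin{defn}
A piecewise linear path $\gamma:[0,1]\to\RR^2$ is \emph{admissible} if it starts on the $y$-axis, ends on the $x$-axis, and $\gamma(u)\notin\Z^2$ for $0<u<1$. The knot $K(\gamma)$ consists of the two strands
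\[
\{(\gamma(u),u)\},\qquad \{(0,u)\}\qquad (0\le u\le 1)
\]
in $\Sigma\times[0,1]$, a bridge joining their lower ends in the meridian disc $x=0$ of $V_0$, and a bridge joining their upper ends in the meridian disc $y=0$ of $V_1$. A bridge is omitted if the two ends coincide.
\end{defn}

A deformation of $\gamma$ through admissible paths is an isotopy of $K(\gamma)$. Note that the endpoints of $\gamma$ may slide through lattice points of the axes. We will also use \emph{shears}
\[
(p,u)\mapsto(p+\psi(u),u),\qquad \psi:[0,1]\to\RR^2.
\]
A shear extends over $V_0$ and $V_1$ by rotations, and scaling $\psi$ to zero is an isotopy from it to the identity.

\subsection{Triangular partitions}
For $s>0$ put $\ell_s(x,y)=x+sy$. We identify a partition $(\tau_1,\tau_2,\ldots)$ with the set of $(x,y)\in\NN^2$ such that $x\le\tau_y$. The following terminology is that of \cite{BM}.

\begin{defn}
A partition $\tau$ is \emph{triangular} if there are $s,h>0$ such that $\ell_s<h$ on $\tau$ and $\ell_s>h$ on $\NN^2\setminus\tau$. In this case $K_\tau$ denotes $K(\gamma)$, where $\gamma$ is the segment from $(0,h/s)$ to $(h,0)$.
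\end{defn}

For a given $\tau$ the pairs $(s,h)$ form an open convex set. So $K_\tau$ is well defined up to isotopy, and the possible values of $s$ form an open interval $I(\tau)$. Two partitions with a common value of $s$ are nested. Therefore distinct triangular partitions of the same size have disjoint intervals.

\begin{lem}\label{lem:all}
The $(1,1)$ L-space knots are the knots $K_\tau$ and their mirror images.
\end{lem}
\begin{proof}
Take a knot as in Theorem \ref{thm:nie}, and translate the common endpoint of the two meridional arcs to $0\in\Sigma$. Thicken $\Sigma$ to $\Sigma\times[0,1]$, so that this endpoint becomes the strand $\{(0,u)\}$, and tilt the geodesic so that it rises from $u=0$ to $u=1$. A suitable lift $\gamma$ of the geodesic is a straight admissible path, and the knot is $K(\gamma)$. If $\gamma$ lies in an axis, the knot lies in a disc and is the unknot $K_\emptyset$. Otherwise $\gamma$ can be moved to the first quadrant by the maps $x\mapsto -x$ and $y\mapsto -y$, which extend to reflections of $S^3$.

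Conversely, given $\tau$, choose $s$ irrational and $h\notin\Z+s\Z$. Then $\gamma$ projects to an embedded arc in $\Sigma\setminus\{0\}$, and collapsing $[0,1]$ puts $K_\tau$ in the form of Theorem \ref{thm:nie}.
\end{proof}

\subsection{Two moves}
The first move is the transposition $\tau\mapsto\tau^T$. The second one takes place on a line which meets both axes at lattice points.

\begin{defn}
Let $a>b\ge1$ be relatively prime, and let $1\le e\le d-2$ be integers. The segment from $(0,db)$ to $(da,0)$ has the interior lattice points
\[
R_k=(ka,(d-k)b),\qquad 1\le k\le d-1.
\]
Let $\tau_0$ be the set of points of $\NN^2$ strictly below it. The partitions
\[
\tau_0\cup\{R_1,\ldots,R_e\},\qquad \tau_0\cup\{R_{d-e},\ldots,R_{d-1}\}
\]
are called \emph{twins} of type $(a,b,d,e)$.
\end{defn}

The first twin is cut out by tilting the segment slightly about a point between $R_e$ and $R_{e+1}$, and the second is obtained similarly. So twins are triangular, and $a/b$ is a common endpoint of their intervals. Their size is
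\begin{equation}\label{eq:size}
\frac{(da-1)(db-1)-(d-1)}2+e.
\end{equation}
The smallest pair is shown in Figure \ref{fig:twins}.

\begin{figure}
\begin{tikzpicture}[scale=0.7]
\draw[gray,thin] (0,0) grid (7,4);
\draw[dashed] (0,3)--(6,0);
\draw[thick] (0,3.2)--(5.65,0);
\foreach \x/\y in {1/1,2/1,3/1,1/2,2/2} \fill (\x,\y) circle (2pt);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.7]
\draw[gray,thin] (0,0) grid (7,4);
\draw[dashed] (0,3)--(6,0);
\draw[thick] (0,2.8)--(6.46,0);
\foreach \x/\y in {1/1,2/1,3/1,4/1,1/2} \fill (\x,\y) circle (2pt);
\end{tikzpicture}
\caption{The twins $(3,2)$ and $(4,1)$, of type $(2,1,3,1)$.}
\label{fig:twins}
\end{figure}

\begin{lem}\label{lem:moves}
If $\tau'$ is the transpose or a twin of $\tau$, then $K_\tau$ and $K_{\tau'}$ are isotopic.
\end{lem}
\begin{proof}
The map $(x,y,u)\mapsto(y,x,1-u)$ extends to an orientation preserving homeomorphism of $S^3$, and it takes $K_\tau$ to $K_{\tau^T}$.

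Now let $\tau,\tau'$ be twins and put $v=(a,-b)$. Sliding the ends of the tilted segment along the axes, we represent $K_\tau$ by a path
\[
\gamma(u)=(0,db)+du\cdot v+\varphi(u)\cdot(0,1).
\]
Here $\varphi$ is small, $\varphi(0)=\varphi(1)=0$, and $\varphi(k/d)$ is positive if $R_k\in\tau$ and negative otherwise. Replacing $\varphi(u)$ by $\varphi(1-u)$ gives a path for $\tau'$.

On a thin annulus around the closed geodesic $\RR v/\Z v\subset\Sigma$, give the point $\xi v+\eta\cdot(0,1)$ the coordinates $(\xi,\eta)\in\RR/\Z\times[-\delta,\delta]$. The knot $K(\gamma)$ has no bridges. It lies in the solid torus $\RR/\Z\times[-\delta,\delta]\times[0,1]$, where it is
\[
\{(du,\varphi(u),u)\}\cup\{(0,0,u)\}.
\]
Turn every cross-section $[-\delta,\delta]\times[0,1]$ through the angle $\pi$. This isotopy ends with the map $(\xi,\eta,u)\mapsto(\xi,-\eta,1-u)$, so it carries the knot to
\[
\{(-du,-\varphi(1-u),u)\}\cup\{(0,0,u)\}.
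\]
Finally apply the shear which adds $(du,\varphi(1-u))$ at height $u$. The first strand becomes $\{(0,0,u)\}$ and the second becomes $\{(du,\varphi(1-u),u)\}$. This is $K_{\tau'}$.
\end{proof}

\section{The classification}

\subsection{Alexander polynomial}
For a triangular partition $\tau$ and $P\in\Z_{\ge0}^2$ put
\[
f_\tau(P)=\#\{Q\in\NN^2: P+Q\in\tau\}.
\]
Thus $f_\tau(x,y)$ is the number of points left in $\tau$ after deleting its first $x$ columns and first $y$ rows. Let $\kappa(\tau)=(\kappa_0\ge\kappa_1\ge\cdots)$ be the sequence of all values of $f_\tau$, with multiplicities. We have $\kappa_0=|\tau|$, and exactly $|\tau|$ terms are nonzero.

If $\tau$ is cut out by $\ell_s<h$, then $f_\tau(P)$ counts the points $Q\in\NN^2$ with $\ell_s(Q)<h-\ell_s(P)$, so it is a weakly decreasing function of $\ell_s(P)$. For irrational $s$ enumerate $\Z_{\ge0}^2$ as $P_0,P_1,\ldots$ in increasing order of $\ell_s$, and call this the \emph{$s$-list}. Then
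\begin{equation}\label{eq:sorted}
\kappa_i=f_\tau(P_i)\qquad\text{for every irrational $s\in I(\tau)$.}
\end{equation}

\begin{thm}\label{thm:alex}
The Alexander polynomial of $K_\tau$ is
\[
\Delta_{K_\tau}(t)=(1-t^{-1})\sum_{i\ge0}t^{\kappa_i-i}.
\]
In particular it determines $\kappa(\tau)$, and the genus of $K_\tau$ is $|\tau|$.
\end{thm}
\begin{proof}
Choose $s$ irrational and $h\notin\Z+s\Z$, so that the segment $\gamma$ projects to an embedded arc in $\Sigma$ missing $z=0$. Let $P_0,\ldots,P_{n-1}$ be the points of the $s$-list with $\ell_s<h$. Choose a small generic $\eps>0$ such that the points $C_i=P_i+(\eps,\eps)$ for $i<n$ are still below $\gamma$. Let $\alpha_0\subset\Sigma$ be the circle $x=\eps$, oriented upwards, and let $\beta$ be the circle $y=\eps$. They bound meridian discs which miss the bridges, and they meet in one point $p_*$. We choose orientations so that $\sign(p_*)=1$.

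Straighten the strand $\{(\gamma(u),u)\}$ by an isotopy of $\Sigma$ which pushes $\gamma(0)$ along the arc to $w=\gamma(1)$ and is supported near the arc. This drags $\alpha_0$ to a curve $\alpha$, and $(\Sigma,\alpha,\beta,z,w)$ is a diagram of $K_\tau$. Since the arc is embedded, $\alpha$ differs from $\alpha_0$ by one thin finger for each crossing of $\gamma$ with $\alpha_0$. The finger leaves $\alpha_0$ along the lower side of $\gamma$, goes counterclockwise around $w$, and comes back along the upper side. It meets $\beta$ twice at each later crossing of $\gamma$ with $\beta$.

The segment $\gamma$ crosses the line $x=j+\eps$ and afterwards the line $y=k+\eps$ precisely when $(j,k)$ is one of $P_0,\ldots,P_{n-1}$. Hence $\alpha\cap\beta$ consists of $p_*$ and of two points $p_i^-,p_i^+$ for each $i<n$, on the lower and the upper side of $\gamma$ respectively. The curve $\alpha$ goes down at $p_i^-$ and up at $p_i^+$, so $\sign(p_i^\pm)=\pm1$.

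Let $T_i$ be the triangle with the right angle at $C_i$, with vertical and horizontal legs, and with hypotenuse on $\gamma$. The loop for $p_i^-$ starts at $C_i$, goes up the vertical leg, follows the lower side of the hypotenuse and returns along the horizontal leg. On the way up it also runs around one finger for each $\Z^2$-translate of $\gamma$ which crosses the interior of the vertical leg. The fingers contain no lattice points, and the boundary of $T_i$ is traversed clockwise, so
\[
n_z(p_i^-)=\#(T_i\cap\Z^2)=f_\tau(P_i)=\kappa_i.
\]

The lifts of $w$ are the terminal points of the translates of $\gamma$. A translate contributes $-1$ to $n_w(p_i^-)$ if it crosses the interior of the vertical leg, and it contributes a further $+1$ if it ends inside $T_i$. A translate which ends inside $T_i$ must have entered through the vertical leg, because $\gamma$ is longer than the hypotenuse. So $-n_w(p_i^-)$ is the number of translates which cross the interiors of both legs. The translate $\gamma+R$ does so if and only if $\ell_s(R)<0$ and $P_i-R$ is one of $P_0,\ldots,P_{n-1}$, that is, if and only if $P_i-R=P_j$ with $i<j<n$. Therefore
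\[
n_w(p_i^-)=-(n-1-i).
\]
The loop for $p_i^+$ differs from the loop for $p_i^-$ by the tip of one finger, which lowers $n_w$ by $1$ and does not change $n_z$.

The right hand side of \eqref{eq:fox} is now
\[
1+\sum_{i<n}\left(t^{\kappa_i+n-i}-t^{\kappa_i+n-1-i}\right)=t^n(1-t^{-1})\sum_{i\ge0}t^{\kappa_i-i},
\]
where we used that $\kappa_i=0$ for $i\ge n$. After division by $t^n$ this Laurent polynomial has extreme terms $t^{|\tau|}$ and $t^{-|\tau|}$ and takes the value $1$ at $t=1$, so it is correctly normalized. The exponents $\kappa_i-i$ are strictly decreasing, so they can be read from it.
\end{proof}

For example, both partitions in Figure \ref{fig:twins} have $\kappa=(5,3,2,1,1,0,\ldots)$, and we get
\[
t^5-t^4+t^2-t+1-t^{-1}+t^{-2}-t^{-4}+t^{-5},
\]
the polynomial of the $(-2,3,7)$ pretzel knot.

\subsection{Recovering the partition}
If we knew $s$, then \eqref{eq:sorted} would give $f_\tau$, and hence $\tau$. We do not know $s$, so we look at what happens when two different lists first disagree. Call $\tau$ \emph{wide} if $I(\tau)$ contains a number greater than $1$. Transposition replaces $s$ by $1/s$, so at least one of $\tau$, $\tau^T$ is wide.

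\begin{prop}\label{prop:recover}
If $\tau\ne\tau'$ are wide triangular partitions and $\kappa(\tau)=\kappa(\tau')$, then $\tau$ and $\tau'$ are twins.
\end{prop}
\begin{proof}
Let $\tau$ and $\tau'$ be cut out by $\ell_s<h$ and $\ell_{s'}<h'$ with irrational $s,s'>1$. We have $|\tau|=\kappa_0=|\tau'|$, so $s\ne s'$, and we may assume $s<s'$. The sets
\[
A=\tau\setminus\tau',\qquad B=\tau'\setminus\tau
\]
are nonempty and have the same size.

Call $(j,k)\in\NN^2$ \emph{separating} if $s<j/k<s'$. We say that two lattice points are \emph{inverted} if $\ell_s$ and $\ell_{s'}$ order them differently. This happens if and only if their difference is $\pm(j,-k)$ with $(j,k)$ separating. Choose a separating pair $(a,b)$ with $b$ minimal, and then with $a$ minimal. The numbers $a,b$ are relatively prime and $a>b$. We claim that for every separating $(j,k)$
\begin{equation}\label{eq:minimal}
j\ge a,\qquad k\ge b,\qquad j=a\Rightarrow k=b.
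\end{equation}
The second inequality holds by the choice of $b$. If $j<a$, then $j/k\le j/b<a/b$, so $(j,b)$ is separating. If $j=a$ and $k>b$, then $a/k\le(a-1)/b<a/b$ because $a>b$, so $(a-1,b)$ is separating. Both contradict the choice of $a$.

From \eqref{eq:minimal} we obtain the following facts about inversions within $\Z_{\ge0}^2$.
\begin{enumerate}
\item[(i)] The points $(x,0)$ with $x<a$ and $(0,y)$ with $y<b$ are not inverted with any point.
\item[(ii)] The point $(a,0)$ is inverted only with $(0,b)$.
\item[(iii)] The point $(0,b)$ is inverted only with the points $(j,0)$ where $a\le j<s'b$.
\end{enumerate}

Put $v=(a,-b)$, so that $\ell_s(v)>0>\ell_{s'}(v)$. The \emph{level} of $(x,y)$ is $M=bx+ay$, and a \emph{string} is the set of all points of $\NN^2$ of a given level, provided it is nonempty. Consecutive points of a string differ by $v$. Each string has exactly one point with $x\le a$, its \emph{left end}, and exactly one point with $y\le b$, its \emph{right end}. Reading a string from left to right, $\tau$ and $A$ meet it in initial segments, while $\tau'$ and $B$ meet it in final segments. By the definition of $f_\tau$,
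\begin{equation}\label{eq:ends}
\begin{aligned}
f_\tau(a,0)&=|\tau|-\#\{\text{left ends in $\tau$}\},\\
f_\tau(0,b)&=|\tau|-\#\{\text{right ends in $\tau$}\},
\end{aligned}
\end{equation}
and the same holds for $\tau'$. To compare the ends of different strings we will use
\begin{equation}\label{eq:compare}
\ell_\sigma=\frac{\sigma}{a}M+\Big(1-\frac{\sigma b}{a}\Big)x=\frac1bM+\Big(\sigma-\frac ab\Big)y\qquad(\sigma=s,s').
\end{equation}

\emph{Step 1. If a string meets $A$, its left end has $x=a$. If a string meets $B$, its right end has $y=b$.}
For $Q\in A$ and $Q'\in B$ we have $\ell_s(Q'-Q)>0>\ell_{s'}(Q'-Q)$, so $Q'-Q=(j,-k)$ with $(j,k)$ separating. By \eqref{eq:minimal}, all points of $B$ have $x>a$ and all points of $A$ have $y>b$. By (i), the point $(a-1,0)$ has the same position in the $s$-list and in the $s'$-list, so \eqref{eq:sorted} gives $f_\tau(a-1,0)=f_{\tau'}(a-1,0)$. This says that $\tau$ and $\tau'$ have equally many points with $x<a$. Since $B$ has no such points, neither does $A$. In the same way the point $(0,b-1)$ shows that $B$ has no points with $y<b$. The claim follows, because a string meeting $A$ has its left end in $A$, and a string meeting $B$ has its right end in $B$.

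\emph{Step 2. Only one string meets $A$.}
Otherwise, by Step 1, $A$ has two points in the column $x=a$. The vertical segment between them has length at least $1$, and the inequalities $\ell_s<h$, $\ell_{s'}>h'$ hold on it. They still hold after translation by $-\frac{a-1}{a}v$. The translated segment lies on the line $x=1$ and contains a point of $\NN^2$, which therefore belongs to $A$. This contradicts Step 1, because $a\ge2$.

Denote the level of this string by $N$ and its left end by $E$. Thus $E\in A$ and $E$ has $x=a$. By the first expression in \eqref{eq:compare}, a left end of level less than $N$ has $\ell_s<\ell_s(E)$. So it is in $\tau$, and since it is not in $A$, it is also in $\tau'$. A left end of level greater than $N$ has $\ell_{s'}>\ell_{s'}(E)$. So it is not in $\tau'$, and since it is not in $A$, it is not in $\tau$. We have shown that
\begin{equation}\label{eq:left}
\begin{aligned}
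&\text{the left ends in $\tau$ are those of level $\le N$,}\\
&\text{the left ends in $\tau'$ are those of level $<N$.}
\end{aligned}
\end{equation}

\emph{Step 3. The right ends in $\tau$ are those of level less than $N$. The right end of level $N$ is in $B$, and $B$ has no points of smaller level.}
Let $r$ be the position of $(a,0)$ in the $s$-list. By (ii) its position in the $s'$-list is $r-1$. Suppose that a point $P$ lies strictly between $(0,b)$ and $(a,0)$ in the $s$-list. In the $s'$-list $P$ still precedes $(a,0)$ by (ii), so it precedes $(0,b)$. Then $P$ is inverted with $(0,b)$, and (iii) gives $P=(j,0)$ with $j\ge a$, which is impossible. So $(0,b)$ has position $r-1$ in the $s$-list, and
\[
f_\tau(0,b)=\kappa_{r-1}=f_{\tau'}(a,0).
\]
By \eqref{eq:ends} and \eqref{eq:left}, the number of right ends in $\tau$ equals the number of strings of level less than $N$.

Take any string which meets $B$, and let $N'$ be its level. Its right end is in $B$ and has $y=b$. Comparing with it by means of the second expression in \eqref{eq:compare}, we see that no right end of level $\ge N'$ is in $\tau$, and that every right end of level $\le N'$ is in $\tau'$. The first statement, together with our count, forces $N'\ge N$. So $B$ has no points of level less than $N$. By the second statement all right ends of level $\le N$ are in $\tau'$. Those of level less than $N$ are not in $B$, so they are in $\tau$, and by the count there are no other right ends in $\tau$. In particular the right end of level $N$ is in $B$.

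\emph{Step 4. Only one string meets $B$.}
This is clear if $|B|=1$. Otherwise $|A|\ge2$, so $E+v\in A$ by Step 2, and $E+v\notin\tau'$. The point $E-(1,0)$ is in $\tau$ and has $x=a-1$, so it is in $\tau'$ by Step 1. Subtracting, we get $\ell_{s'}(a+1,-b)>0$, that is, $s'b<a+1$. Now (iii) says that $(0,b)$ is inverted only with $(a,0)$. Hence it has position $r$ in the $s'$-list, and
\[
f_{\tau'}(0,b)=\kappa_r=f_\tau(a,0).
\]
By \eqref{eq:ends} and \eqref{eq:left}, the number of right ends in $\tau'$ equals the number of strings of level $\le N$. We saw in Step 3 that the right ends of all these strings are in $\tau'$. So no string of larger level meets $\tau'$, and $B$ lies on level $N$.

By \eqref{eq:left} and Step 3, $\tau$ contains all strings of level less than $N$ and no point of level greater than $N$. The same is true for $\tau'$, since $A$ and $B$ lie on level $N$. By Step 1 the string of level $N$ has its left end at $x=a$ and its right end at $y=b$, so it is $R_1,\ldots,R_{d-1}$ for some $d$. The partitions $\tau$ and $\tau'$ meet it in an initial and a final segment of the same length $e$. These segments are different, so $1\le e\le d-2$.
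\end{proof}

We can now answer, for knots in $S^3$, the question left open in \cite{GLV} and \cite{Nie}.

\begin{thm}\label{thm:main}
Every $(1,1)$ L-space knot in $S^3$ is isotopic to $K_\tau$ or to its mirror image for some wide triangular partition $\tau$. For wide triangular partitions $\tau$, $\tau'$ the following are equivalent:
\begin{enumerate}
\item[(a)] the knots $K_\tau$ and $K_{\tau'}$ are isotopic,
\item[(b)] they have the same Alexander polynomial,
\item[(c)] $\tau$ and $\tau'$ are equal or twins.
\end{enumerate}
A partition has at most one twin. The knot $K_\tau$ is isotopic to the mirror image of $K_{\tau'}$ only if $\tau=\tau'=\emptyset$.
\end{thm}
\begin{proof}
The first statement follows from Lemmas \ref{lem:all} and \ref{lem:moves}. Clearly (a) implies (b). Theorem \ref{thm:alex} and Proposition \ref{prop:recover} show that (b) implies (c), and Lemma \ref{lem:moves} shows that (c) implies (a).

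Twins are wide because $a>b$. If a partition had two twins, the three partitions would give the same knot, so they would be pairwise twins. Their intervals would be three disjoint nonempty open intervals, any two of which have a common endpoint. This is impossible.

If $K_\tau$ is the mirror image of $K_{\tau'}$, then (b) holds, and hence so does (a). So $K_\tau$ is an L-space knot isotopic to its mirror image, and its genus $|\tau|=|\tau'|$ is zero.
\end{proof}

\begin{cor}\label{cor:complete}
Two $(1,1)$ L-space knots in $S^3$ with the same Alexander polynomial are isotopic or mirror images of each other. In particular this holds for $1$-bridge braids.
\end{cor}

\subsection{Counting}
Let $c(g)$ be the number of $(1,1)$ L-space knots of genus $g\ge1$ up to isotopy and mirror image. Let $T(g)$ be the number of triangular partitions of $g$. Corteel, R\'emond, Schaeffer and Thomas \cite{CRST} proved that $T(g)$ has order of growth $g\log g$.

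\begin{cor}\label{cor:count}
We have
\[
c(g)=\left\lceil T(g)/2\right\rceil-W(g),
\]
where $W(g)$ is the number of quadruples $(a,b,d,e)$, with $a>b\ge1$ relatively prime and $1\le e\le d-2$, for which \eqref{eq:size} equals $g$. The order of growth of $c(g)$ is $g\log g$, and at most $2g$ of these knots are $1$-bridge braids.
\end{cor}
\begin{proof}
If both $\tau$ and $\tau^T$ are wide, then $1\in I(\tau)$, so $\tau$ is a staircase and $\tau=\tau^T$. There is at most one staircase of size $g$. Therefore there are $\lceil T(g)/2\rceil$ wide triangular partitions of $g$. A pair of twins determines its type, because their symmetric difference spans the line through the points $R_k$. So Theorem \ref{thm:main} gives the formula, and it also gives $T(g)/4\le c(g)\le T(g)$.

For a $1$-bridge braid, one end of the segment in the proof of Lemma \ref{lem:all} is a lattice point. After reflections and transposition we may assume that it is $(0,n)$ with $n\ge1$. The partitions cut out by lines through $(0,n)$ are nested, so at most one of them has size $g$. If it contains $(2,1)$, then it contains $(1,y)$ for all $1\le y\le(n+1)/2$, which forces $n\le2g-2$. If not, it is the single column of size $g$.
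\end{proof}

For $g=1,\ldots,10$ the values of $c(g)$ are $1,1,2,2,2,4,4,4,6,6$. The twins in this range are $(3,2)$ and $(4,1)$, $(5,3)$ and $(6,2)$, and $(5,3,2)$ and $(6,3,1)$.

\section{Concluding remarks}
The $(1,1)$ assumption cannot be removed from Corollary \ref{cor:complete}. The $(2,3)$-cable of the trefoil is an L-space knot \cite{Hed}, and it has the same Alexander polynomial as the $(3,4)$-torus knot.

Twins lie in a neighborhood of the $(a,b)$-torus knot, so for $b\ge2$ they give satellite knots. Satellite knots of tunnel number one were classified by Morimoto and Sakuma \cite{MS}, and this part of our list falls within their classification. The proof above does not need to distinguish between torus, satellite and hyperbolic knots.

The monotone knots of triangular partitions were studied by Caprau, Gonz\'alez, Hogancamp and Mazin \cite{CGHM}, who expressed their triply graded Khovanov--Rozansky homology as a sum over lattice paths under the line. Lemma \ref{lem:all} says that, up to mirror image, their family consists exactly of the $(1,1)$ L-space knots. It would be interesting to explain the equality of these sums for twins by a bijection.

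The results of \cite{GLV} and \cite{Nie} also cover knots in lens spaces, and we have not classified those. There the quadrant has to be replaced by a rational cone. Knots coming from opposite cones are then related by a homeomorphism which need not be isotopic to the identity, so they would have to be compared by a further argument.

\end{document}
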